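\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\skel}{\mathfrak s}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Arboreal singularities from Lefschetz fibrations,\\ one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shende showed that the Lefschetz fibration built from a tree plumbing of spheres can be deformed, as a Liouville pair, until its relative skeleton is Nadler's arboreal singularity. We reprove this by one induction on the tree. The arboreal link has an explicit ribbon in the Milnor fibre of the Fermat quartic. On either side a leaf contributes one Legendrian disk, and the two disks shrink to the same small saucer.
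\end{abstract}

\section{Introduction}

The first three arboreal singularities, written in terms of a tripod in $\CC$:

\begin{center}
\begin{tikzpicture}[baseline=12pt]
\draw[thick] (-1.1,0) node[left]{$c$} -- (1.1,0) node[right]{$a$};
\draw[thick] (0,0) -- (0,1.1) node[above]{$b$};
\fill (0,0) circle (1.5pt);
\end{tikzpicture}
\quad
\begin{tabular}{cl}
$\bullet$ & a point\\
$\bullet\to\bullet$ & $a\cup b\cup c$\\
$\bullet\to\bullet\to\bullet$ & $\big((a\cup b\cup c)\times\RR\big)\cup\big((b\cup c)\times b\big)$
\end{tabular}
\end{center}

Each comes from the one before by multiplying with a line and attaching a half-space. The same holds for the singularity $L_{\vec T}$ which Nadler \cite{nadler} assigns to any rooted tree $\vec T$: there is one half-space for each new leaf.

A tree also determines a plumbing $\Pi_{\vec T}$ of copies of $T^*S^{n-1}$. List the zero sections so that parents precede children, and use them as the vanishing cycles of a Lefschetz fibration. The total space is $\RR^{2n}$. Here a new leaf adds a handle to the fibre, together with a vanishing cycle that runs over it once. We will show that these two ways of adding a leaf agree.

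The comparison is between {\em Liouville pairs} $(X,F)$, as in \cite{eliashberg}. Thus $X$ is the completion of a Liouville domain, and $F\subset\partial_\infty X$ is a compact hypersurface which is a Liouville domain for some contact form. A deformation is a smooth family of such domains and hypersurfaces. We write $\skel$ for the skeleton, the set of points which never exit under the Liouville flow. The {\em relative skeleton} consists of $\skel(X)$ and the trajectories asymptotic to $\skel(F)$. The fibration above gives a pair $(\RR^{2n},\Pi_{\vec T})$.

\begin{theorem}[Shende \cite{shende}]\label{main}
Let $\vec T$ be a rooted tree and $n\ge\max(2,|\vec T|-1)$. The pair $(\RR^{2n},\Pi_{\vec T})$ can be deformed to a Liouville pair with relative skeleton $L_{\vec T}$.
\end{theorem}

The pair we arrive at is explicit. It consists of $\CC^n$ with its radial Liouville form, and a neighborhood of the link of $L_{\vec T}$ in $\{\im\sum z_u^4=0\}\cap S^{2n-1}$.

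The proof in \cite{shende} takes a front for the plumbing from Casals and Murphy \cite{casals-murphy}. It then deforms the whole singular Legendrian through two intermediate families, the armadillos and the motherships. Nested unknots obstruct the basic move there, and have to be carried around their parents and back. Below, the disk being slid is always smooth and has nothing attached to it. It becomes smooth once the legs of the tripods are rotated, and one linear inequality keeps it away from the rest of the link. No front calculus is needed. Section \ref{ribbons} constructs the ribbons along the way, which are left implicit in \cite{shende}.

\begin{remark}
On the origin of the ideas. Deforming ribbons in order to shrink the disks of the arboreal link to plumbed unknots is Shende's idea. Our bumps and saucers play the role of his motherships and armadillos for a single leaf, though we use no result of \cite{shende}. Nadler removes leaves to compute the homotopy type of the link, and the tripods are a rereading of his gluing construction. The join of roots of unity in a Fermat Milnor fibre is due to Pham \cite{pham}. It is well known that stabilizing a Lefschetz fibration adds a cancelling pair of handles, see e.g.\ \cite{abouzaid-seidel}; we redo the cancellation to see where the fibre goes. Changing a Liouville field along an invariant Lagrangian is a method of \cite[Ch.~12]{ce}, applied to arboreal skeleta in \cite{starkston}.
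\end{remark}

\section{Some Legendrians}

Put $m=n-1$. We give $\CC^n$ the coordinates $z_u=x_u+ip_u=r_ue^{i\theta_u}$ and the form $\lambda=\frac12(x\,dp-p\,dx)$, and write $\Sph=\RR^n\cap S^{2n-1}$.

Number the vertices of $\vec T$ by $0,\dots,k$, so that each non-root vertex $w$ comes after its parent $\hat w$. Write $u\preceq v$ if $u$ is a non-root vertex on the path from the root to $v$, with $u=v$ allowed.

\subsection{Arboreal singularities}

\begin{definition}\label{arb}
The {\em standard tripod} has legs $a=\RR_{\ge0}$, $b=i\RR_{\ge0}$, $c=\RR_{\le0}$. Set
\[
L(v)=\{z\in\CC^n:\ z_u\in b\cup c\text{ if }u\preceq v,\quad z_u\in a\cup c\text{ otherwise}\}.
\]
The {\em arboreal singularity} is the cone $L_{\vec T}=\bigcup_vL(v)$. Its {\em link} is its intersection with $S^{2n-1}$. $\triangle$
\end{definition}

This is the Lagrangian projection of Nadler's Legendrian, multiplied by $\RR^{n-k}$. Indeed, his front \cite[\S3]{nadler} is the union of the hypersurfaces $\{h_v=0\}\subset\RR^{k+1}$, where $h_0=t_0$ and $h_v=f(h_{\hat v},t_v)$. Here $f$ is a $C^1$ submersion whose zero set smooths the boundary of a quadrant. Take $f(s,t)=s-\min(t,0)^2$ near the origin, so that
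\[
h_v=t_0-\sum_{u\preceq v}\min(t_u,0)^2 .
\]
The conormal $dt_0+\sum p_u\,dt_u$ then has $p_u=-2\min(t_u,0)$ for $u\preceq v$, and $p_u=0$ otherwise. In the Darboux coordinates $(x_u,p_u)$ with $x_u=-t_u-p_u/2$, these are the equations of $L(v)$.

\begin{remark}
The link obeys the recursion used in \cite{shende}. The vertex $w$ contributes a disk spanning a coordinate equator of the link of $L(\hat w)$, which is an unknot with corners. This disk and half of that unknot form the link of $L(w)$. Both \cite{nadler} and \cite{shende} leave a choice in the treatment of corners, and ours makes the singularity an exact cone. We do not consider the signed variants of \cite{starkston,agen}, whose corners are smoothed differently.
\end{remark}

\subsection{Bumps and saucers}

Give $J^1\RR^m$ the coordinates $(q,\eta,\zeta)$ and the contact form $d\zeta-\eta\,dq$. The {\em dilations} are the contactomorphisms $(q,\eta,\zeta)\mapsto(sq,s\eta,s^2\zeta)$, $s>0$.

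\begin{definition}
A {\em profile} is an embedded arc in the $(\rho,\sigma)$-plane which runs through $\{\sigma<0\}$ from a point $(\rho_0,0)$, $\rho_0>0$, to the origin. We require $\rho$ to be constant near the start, and a smooth odd function of $\sigma$ near the end. Omitting the starting point, we spin it to obtain a {\em bump}:
\[
q=\rho e,\qquad \eta=\sigma e,\qquad \zeta=\textstyle\int\sigma\,d\rho,\qquad e\in S^{m-1}.
\]
The integral is taken from the start of the arc. Fix also a teardrop which leaves the origin down the $\sigma$-axis, turns into the quadrant $\rho,\sigma<0$, and returns along the diagonal. Spinning it gives the {\em saucer}. $\triangle$
\end{definition}

\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[gray,->] (-0.6,0) -- (2.6,0) node[right]{$\rho$};
\draw[thick,->] (2,0) -- (2,-0.6) .. controls (2,-1.7) and (0.8,-1.6) .. (0.3,-0.6) -- (0,0);
\node at (1,-1.9) {a profile};
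\begin{scope}[xshift=6.5cm]
\draw[gray,->] (-1.8,0) -- (1.2,0) node[right]{$\rho$};
\draw[thick,->] (0,0) -- (0,-0.8) .. controls (0,-1.7) and (-1.3,-1.3) .. (-0.6,-0.6) -- (0,0);
\node at (-0.3,-1.9) {the teardrop};
\end{scope}
\end{tikzpicture}
\end{center}

These are embedded open Legendrian disks. They miss the zero section, since $\eta\ne0$ except at the center, where $\zeta$ is the enclosed area. Near the zero section they lie in $\{\zeta=0\}$. There a bump is the inward conormal of a sphere, and the saucer is a punctured cotangent fibre.

\begin{lemma}\label{bump}
Any bump can be moved through bumps to a small saucer, first by dilating and then inside any given neighborhood of the origin.
\end{lemma}
\begin{proof}
Sliding the start of the teardrop to the right makes it a profile. Any two profiles are isotopic, by the Schoenflies theorem. Dilate the resulting isotopy until it fits in the neighborhood.
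\end{proof}

\section{Ribbons}\label{ribbons}

\subsection{Generalities}

A {\em ribbon} of a set $K$ is a Liouville hypersurface $F$ with skeleton $K$. We denote Liouville fields by $Z$, and shrink ribbons along $Z$ without comment.

If $F$ is Liouville for $\alpha$, it is Liouville for $f\alpha$ exactly when $f+Zf>0$, and the new field is $fZ/(f+Zf)$. So the possible contact forms make a convex set. The choice affects neither the orbits nor the eigenvalues at zeros.

In a family, compactness and neighborhoods always refer to the total space. In the middle of a deformation we allow hypersurfaces of class $C^3$, provided they are smooth near the cells and marks in use (Section \ref{cellsec}). Being a Liouville hypersurface is a $C^1$-open condition, so the final deformation can be smoothed with its ends fixed.

Following Conley \cite{conley}, say that a compact invariant set $K$ {\em repels} if every forward orbit which stays sufficiently close to $K$ lies in $K$.

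\begin{lemma}\label{repel}
If $K$ repels for a Liouville field, it is the skeleton of a Liouville domain, unique up to isotopy along the flow. The same holds in families.
\end{lemma}
\begin{proof}
Let $N$ be a small compact neighborhood of $K$. Backward orbits starting close enough to $K$ stay in $N$. Otherwise their first exit points would accumulate at a point of $\partial N$ whose forward orbit stays in $N$. These backward orbits also converge to $K$, since their limit sets are invariant. So $K$ is asymptotically stable for $-Z$.

Such a set has a smooth Lyapunov function \cite{wilson}: there is $\ell\ge0$, defined near $K$ and vanishing exactly on $K$, with $Z\ell>0$ off $K$. Take the domain $\{\ell\le\epsilon\}$. Any other domain with skeleton $K$ has boundary crossing the same orbits once each. For a family, apply the argument to the total space.
\end{proof}

Call a vector field {\em calm} on a set $Q$ if every forward orbit which stays in $Q$ converges to a zero where all eigenvalues have real part less than $1$. Multiplying by a smooth function $\kappa$ with values in $[0,1]$ preserves this property. Indeed, the only new limits are zeros of $\kappa$, and there the linearization vanishes.

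\begin{lemma}\label{calm}
Let a Liouville field $Z$ be tangent to a Lagrangian $\Lambda$, with $Z|_\Lambda$ calm on a compact set $Q\subset\Lambda$. Then every forward orbit which stays sufficiently close to $Q$ lies in $\Lambda$. The same holds in families.
\end{lemma}
\begin{proof}
Since $L_Z\omega=\omega$, the normal eigenvalues at a zero are $1-\nu$, where $\nu$ runs over the tangential ones. So the normal bundle is expanded exponentially along each orbit that stays in $Q$. Every point of $Q$ therefore has a neighborhood on which the flow, for some positive time, either doubles the distance to $\Lambda$ or ends a definite distance from $Q$. Cover $Q$ by finitely many of these. An orbit which stays close enough to $Q$ has its distance to $\Lambda$ doubled infinitely often, so this distance is zero. The proof applies equally to the total space of a family.
\end{proof}

\subsection{Cells and marks}\label{cellsec}

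\begin{definition}
Let $(X,F)$ be a pair, with $F$ possibly empty, and let $K=\skel(F)$.

A {\em cell} is a Legendrian submanifold $\Lambda$, closed in $\partial_\infty X\setminus K$, which near $K$ is contained in $F$. A {\em thickening} of it is a ribbon of $K\cup\Lambda$ which agrees with $F$ near $K$, and whose Liouville field restricts to a calm field on $\Lambda$.

A {\em mark} is a zero $y$ of $Z$ near which $K$ is a smooth Legendrian, and at which the eigenvalues along $K$ have real part at most $0$. $\triangle$
\end{definition}

Marks will record where later leaves are to be attached. The next lemma says that to move a thickening it is enough to move the cell.

\begin{lemma}\label{cell}
Let $(X_t,F_t,\Lambda_t)$, $0\le t\le1$, be a family of pairs with cells. Any thickenings of $\Lambda_0$ and $\Lambda_1$ are joined by a deformation of pairs. It carries all families of marks of $F_t$ which avoid $\overline{\Lambda}_t$. It can be chosen to carry finitely many marks in $\Lambda_0$ to marks in $\Lambda_1$ along given disjoint paths in $\Lambda_t$.
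\end{lemma}
\begin{proof}
Choose contact forms $\alpha_t$ for the $F_t$ which suit the given thickenings at the ends. Near $K_t$ the field $Z_t$ is tangent to $\Lambda_t$, since $\Lambda_t$ is Legendrian. Put $V_t=\kappa_tZ_t$ on $\Lambda_t$, where the cutoff $\kappa_t$ equals $1$ near $K_t$ and vanishes outside a small neighborhood of $K_t$. This field is calm, and is zero near the given paths. At either end it is $\kappa_t$ times the field of the given thickening. Join the two linearly and reparametrize. We now have calm fields $V_t$, equal to $Z_t$ near $K_t$, with the prescribed ends.

Choose functions $h_t$ near $K_t\cup\Lambda_t$ which near $K_t$ measure Reeb time from $F_t$, and which satisfy
\[
h_t=0,\qquad dh_t=\alpha_t-\iota_{V_t}d\alpha_t\qquad\text{along }\Lambda_t .
\]
The prescribed covector annihilates $T\Lambda_t$, so these conditions can be met locally. They are affine, so a partition of unity gives $h_t$. At the ends we take Reeb time from the given thickenings. The hypersurface $\{h_t=0\}$ is transverse to the Reeb field, and its Liouville field along $\Lambda_t$ is $V_t$.

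Consider a forward orbit in this hypersurface which stays close to $K_t\cup\Lambda_t$. Let $N$ be a thin copy of $F_t$. If the orbit stays in $N$, it lies in $K_t$. If not, it never returns to $N$, so it stays close to the compact set $\Lambda_t\setminus\operatorname{int}N$. By Lemma \ref{calm} it then lies in $\Lambda_t$. Thus $K_t\cup\Lambda_t$ repels, and Lemma \ref{repel} gives the deformation. Near the marks the field along the skeleton was only multiplied by a nonnegative number, so they remain marks.
\end{proof}

A mark $y$ determines a cell. The eigenvalues normal to $K$ have real part at least $1$. So $y$ has a smooth $m$-dimensional unstable manifold $D\subset F$, which depends smoothly on parameters. Under the backward flow on $D$, tangent vectors and the distance to $y$ both decay at least as fast as $e^{-2t/3}$. The Liouville form vanishes at $y$ and scales by $e^{-t}$, so it vanishes on $D$.

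Thus $K$ and $D$ are transverse Lagrangians in $F$. Darboux coordinates for this pair and the Reeb flow give a contact chart in $J^1\RR^m$, in which $K$ is the zero section and $D=\{q=0,\ \zeta=0\}$. A small saucer in this chart is a cell, the {\em saucer at $y$}. A family of marks has a family of such charts, hence of saucers.

Up to isotopy of cells, the saucer does not depend on the chart. Conjugation by dilations deforms a change of charts to a linear one, $(Aq,\nu A^{-T}\eta,\nu\zeta)$ with $\nu>0$. This deforms further to one with $\nu=1$ and $A$ orthogonal, which preserves the saucer.

\subsection{Quartic ribbons}

Let $H$ be a real function on $\CC^n$, homogeneous of degree four. Write $\xi$ for the Hamiltonian field $\dot x=-\partial_pH$, $\dot p=\partial_xH$, and put $\mu=\sum\partial_{\theta_u}H$. Then $\xi|z|^2=-2\mu$. Where $\mu>0$, the hypersurface $\Sigma_H=\{H=0\}\cap S^{2n-1}$ is transverse to the Reeb field, and its Liouville field is
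\begin{equation}\label{liouville}
Z=\frac{\xi}{2\mu}+\frac12\sum r_u\partial_{r_u}.
\end{equation}
Indeed this field is tangent to $\Sigma_H$, and $\iota_Z d\lambda=\lambda-dH/2\mu$. In particular, a complete forward orbit of $Z$ is the radial projection of an orbit of $\xi$ which tends to $0$.

Now choose a tripod, meaning any three distinct rays, in each factor of $\CC^n$. The link of their product is a simplicial complex, the join. An open simplex is specified by saying which coordinates are nonzero, and on which legs they lie. Choose smooth functions $\psi_u(\theta)$ with $\psi_u=0$ and $\psi_u'=1$ on the legs of the $u$-th tripod, and set
\[
H=\sum r_u^4\,\psi_u(\theta_u).
\]
This is $C^3$, and smooth where no coordinate vanishes. For standard tripods we take $\psi_u=\frac14\sin4\theta$, which gives
\[
H=\tfrac14\im\sum z_u^4=\sum x_up_u(x_u^2-p_u^2).
\]

\begin{lemma}\label{quartic}
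Every subcomplex $K$ of the join has a ribbon in $\Sigma_H$, and this holds in families as the legs and the $\psi_u$ vary. Orbits in $K$ converge to barycenters of simplices, where the eigenvalues along $K$ are $-1$ or $\frac12$. The barycenters of the $m$-simplices are marks.
\end{lemma}
\begin{proof}
On $K$ we have $\mu=\sum r_u^4>0$, and \eqref{liouville} reads $\dot r_u=\frac12r_u(1-r_u^2/\mu)$, $\dot\theta_u=0$. So open simplices are invariant. At a barycenter the eigenvalues are $-1$ along the simplex and $\frac12$ in the remaining $r_u$.

Suppose a forward orbit stays within $\epsilon$ of $K$, and lift it to an orbit of $\xi$ tending to $0$. Each term $r_u^4\psi_u(\theta_u)$ is conserved, hence zero. So for every nonzero coordinate, $\theta_u$ is a constant zero of $\psi_u$. Moreover $\frac d{dt}r_u^{-2}=2\psi_u'(\theta_u)$, which must be positive. The projected orbit therefore converges to a point $z^*$ with the same nonzero coordinates and arguments, and with $r_u^2$ proportional to $1/\psi_u'(\theta_u)$. For an orbit in $K$ this is the barycenter.

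A zero of $\psi_u$ close to a leg lies on that leg. So if $\epsilon$ is small, the largest coordinate of $z^*$ lies on a leg, where $\psi_u'=1$. It follows that every nonzero coordinate of $z^*$ has $r_u^2\ge1/(nM)$, where $M$ bounds all the $\psi_u'$. For small $\epsilon$, a point of $K$ within $\epsilon$ of $z^*$ then has all these coordinates nonzero, with the same arguments. So $z^*$ lies in a face of a simplex of $K$, and so does the orbit. The bounds on $\epsilon$ are uniform in families. Apply Lemma \ref{repel}.
\end{proof}

\begin{lemma}\label{straight}
For standard tripods, $\Sigma_H$ can be deformed so that it equals $\{x\cdot p=0\}$ near $\Sph$. This deforms the ribbon of every subcomplex $K\supset\Sph$, keeping its skeleton and the marks of Lemma \ref{quartic}. Throughout, every orbit in $K\setminus\Sph$ converges to a barycenter near which nothing has changed.
\end{lemma}
\begin{proof}
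Let $G=|p|^2/|x|^2$ and $H'=|x|^2\,(x\cdot p)$. Along the Hamiltonian flows of $H$ and of $H'$ respectively, we have
\[
\tfrac12\tfrac d{dt}\log G\ge |x|^2/n-4|p|^2,\qquad\qquad
\tfrac12\tfrac d{dt}\log G\ge2|x|^2 .
\]
Both bounds are positive in the tube $G<1/(4n)$. Take a cutoff $\chi(G)$ supported in this tube and equal to $1$ near $G=0$, and put
\[
H_s=(1-s\chi)H+s\chi H',\qquad 0\le s\le1 .
\]
Both $H$ and $H'$ vanish on every product of real and imaginary axes. So the flow of $H_s$ preserves these Lagrangian planes, and hence the open simplices. On $K$ its $\mu$ is a convex combination of $\sum r_u^4$ and, inside the tube, $|x|^2(|x|^2-|p|^2)$. So it is positive.

The Hamiltonian field of $\chi(G)$ preserves $G$, so $G$ still increases in the tube. An orbit outside $\Sph$ thus leaves the support of $\chi$ for good, and is then an orbit of the old field. Hence $K$ repels, uniformly in $s$. Barycenters outside $\Sph$ lie outside the tube. Along $\Sph$ the Hamiltonian field of $H'$ is radial, so $Z$ is only multiplied by a nonnegative function.
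\end{proof}

We call the resulting ribbons {\em straight}.

\section{Proof of Theorem \ref{main}}

Section \ref{lef} moves the last sphere of the plumbing to a saucer. Section \ref{slide} does the same for the last disk of the arboreal link. Section \ref{ind} joins the two by induction.

\subsection{Plumbings to saucers}\label{lef}

We use the usual handle description of the plumbing. Call a point of a skeleton {\em flat} if nearby the Liouville form and the skeleton are those of $T^*\RR^m$. Flat points are marks.

Let $\Pi_0=D^*S^m$, with zero section $S_0$. To form $\Pi_w$, choose a flat point $y\in S_{\hat w}$ and attach a handle to $\Pi_{w-1}$ along the boundary of the cotangent fibre $D$ at $y$. The sphere $S_w$ is the union of $D$ and the core. On the handle we take the form
\[
-\eta\,dq-d(\kappa\,q\cdot\eta),
\]
where $\kappa(|q|)$ increases from $0$ near the center to $1$. Points of the core near its center are then flat. Interpolating to $\kappa\equiv1$ gives Weinstein's handle and keeps the skeleton.

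Let $\mathbb D$ be the unit disk with its radial form. Attach handles to $\Pi_w\times\mathbb D$ along the Legendrians $S_u\times\{e^{i\vartheta_u}\}$, where $2\pi>\vartheta_0>\dots>\vartheta_w>0$, and complete. This is the total space $X_w$ of the Lefschetz fibration \cite[\S6]{giroux-pardon}. We regard $\Pi_w$ as the hypersurface $\Pi_w\times\{1\}$. The pair in Theorem \ref{main} is $(X_k,\Pi_k)$; the choices above do not affect its deformation class.

\begin{remark}
Listing the vanishing cycles counterclockwise gives an equivalent pair. Moving the fibre through the pages of the open book at infinity permutes them cyclically, and consecutive disjoint cycles can be exchanged. If edges are oriented by the ordering, these moves turn any source into a sink. All orientations of a tree are related in this way \cite{bgp}.
\end{remark}

\begin{proposition}\label{stab}
For $w\ge1$, the pair $(X_w,\Pi_{w-1})$ with the cell $S_w\setminus\{y\}$ deforms to the pair $(X_{w-1},\Pi_{w-1})$ with the saucer at $y$. The Liouville domain $\Pi_{w-1}$ does not change, and the cell approaches its skeleton only in a given neighborhood of $y$.

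The pair $(X_0,\emptyset)$ with the cell $S_0$ deforms to $(\CC^n,\emptyset)$ with the cell $\Sph$.
\end{proposition}
\begin{proof}
Let $w\ge1$. Move the angles so that $\vartheta_w=\pi$, and deform the last handle of $\Pi_w$ to Weinstein's. Let $W'\subset W$ be the compact domains defining $X_{w-1}$ and $X_w$, and let $\lambda_0$ be the Liouville form of $W$.

{\em Cancelling the handles.} Let $\Delta$ be the union of $S_w\times[-1,1]$ and the core of the handle attached at $-1$. It is a Lagrangian ball with boundary $S_w\times\{1\}$. The Liouville field restricts to a field $V$ on $\Delta$, which points out along the boundary and has three zeros. These are a source $(y,0)$, a saddle $(y^*,0)$ with $y^*$ the center of the last handle of $\Pi_w$, and a sink in the core. The eigenvalues at the saddle and sink are negative or equal to $\frac12$.

The saddle and sink are joined by a single transverse trajectory. By Morse cancellation \cite[Thm.~5.4]{milnor}, we can change $V$ in an arbitrarily small neighborhood of its closure to a field $V_1$ whose nonconstant orbits all run from the source to $\partial\Delta$. Let $\kappa\colon\Delta\to[0,1]$ vanish where $V_1\ne V$, and equal $1$ outside a slightly larger neighborhood. Let $V_t$ run linearly from $V$ to $\kappa V=\kappa V_1$, and then to $V_1$. Each $V_t$ is calm on compact sets which miss the source.

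Choose functions $f_t$, with $f_0=0$, which vanish on $\Delta$ and satisfy $df_t=\iota_{V_t-V}d\lambda_0$ along it. We can support them away from $W'$ and $\partial W$. The Liouville field of $\lambda_t=\lambda_0+df_t$ restricts to $V_t$ on $\Delta$.

Let $C_t$ consist of $\skel(W')$ and the points of $\Delta$ which never reach $\partial\Delta$. This is a compact invariant family, and it repels. For let $N$ be a thin copy of $W'$. A forward orbit near $C_t$ either stays in $N$, or eventually stays close to $\Delta\setminus\operatorname{int}N$, where Lemma \ref{calm} applies. Lemma \ref{repel} now gives a family of Liouville domains with skeleta $C_t$. Since $C_0=\skel(W)$ and $C_1=\skel(W')$, their completions run from $X_w$ to $X_{w-1}$.

Backward orbits starting in $W'$ or $\Delta$ converge to $C_t$. So the flow embeds a neighborhood of $(\Pi_{w-1}\cup S_w)\times\{1\}$ in the contact boundary of each of these domains. This carries along the hypersurface and the cell. At $t=1$ the hypersurface is in its usual place. The ball $\Delta$ is now swept out by the flow from its germ at $(y,0)$. So $S_w$ has become the boundary at infinity of
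\[
T_y^*S_{\hat w}\times\RR\ \subset\ X_{w-1}.
\]

{\em Finding the bump.} Let $O\subset S_{\hat w}$ be a small coordinate ball of flat points centered at $y$. The handles of $X_{w-1}$ are attached below the real axis, so $X_{w-1}$ contains $T^*O\times\{\tau\in\CC:\im\tau\ge0\}$. Take a small smooth function $\beta(s)\ge0$, positive exactly on $(-1,1)$, with $s\beta'\le0$. Define $\rho(s)$ by $\rho'=\frac12(s\beta'-\beta)$ and $\rho(1)=0$. For $0\le t\le1$ consider
\[
q=t\rho(s)e,\qquad\eta=-e,\qquad\tau=-s+it\beta(s),\qquad s\in\RR,\ e\in S^{m-1}.
\]
The form $-\eta\,dq+\frac12\im(\bar\tau\,d\tau)$ vanishes here. So this is a Legendrian in the level $|\eta|=1$, which we identify with part of the boundary at infinity.

For $s\le-1$ it lies in the completed fibre over $1$, as the inward conormal to a sphere of radius $t\rho(-1)$. For $s\ge1$ it is independent of $t$, and closes up smoothly with one more point. We thus have a family of cells, starting from the one found above. At $t=1$ flow to the level $|\tau|=1$, which is part of $J^1O$ with $\zeta=\frac12\arg\tau$. There the cell is the bump with profile $(\rho(s),-|\tau(s)|^{-2})$. Lemma \ref{bump} moves it to the saucer at $y$.

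{\em The root.} For $w=0$ take $W'=\emptyset$, and define $\Delta$ as before. Now $V$ is calm on all of $\Delta$. Choose a Darboux chart at the center of this ball in which $\Delta=\RR^n$. Take $V_1$ to agree with $V$ near $\partial\Delta$, to equal $\frac12x\partial_x$ near the center, and to flow from the center to the boundary. We can choose $f_1$ so that $\lambda_1$ is the radial form near the center. The same construction ends with $C_1$ a point, and so with $\CC^n$ and $\Sph$.
\end{proof}

\subsection{Arboreal links to saucers}\label{slide}

Take standard tripods and fix a coordinate $w$. Consider the open hemisphere
\[
B=\{z\in S^{2n-1}:\ x_w=0,\ p_w>0,\ p_u=0\text{ for }u\ne w\}.
\]
Let $y\in\Sph$ be the barycenter with $x_w>0$ and all other $x_u<0$.

\begin{proposition}\label{shrink}
Let $K$ be a subcomplex with $\Sph\subset K\subset\{p_w=0\}$, with its straight ribbon. Then $B$ is a cell, and the straight ribbon of $K\cup B$ is a thickening. Moreover $B$ is isotopic to the saucer at $y$, through cells contained in $\{x_w\ge0\}$.
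\end{proposition}
\begin{proof}
The first assertion follows from Lemmas \ref{quartic} and \ref{straight}.

Rescale the set $\{x\ne0\}\subset S^{2n-1}$ to $|x|=1$. Since $\lambda=d(x\cdot p/2)-p\,dx$, this identifies it with $J^1\Sph$, with $\zeta=x\cdot p/2$ and $\eta=p|_{T_x\Sph}$. Near the zero section the straight ribbon is $\{\zeta=0\}$.

{\em Tilting $B$ to a bump.} Choose a smooth $g(s)$ with $g=0$ for $s\le1$, with $g''>0$ for $s>1$, and with $g'=s$ for large $s$. Then $sg'-2g$ equals a constant $C$ for large $s$. Writing the $w$-th coordinate last, consider the rays through
\[
x=\big(e,\ tg'(s)\big),\qquad p=\big(t(sg'-2g)e,\ s\big),\qquad s>0,\ e\in S^{m-1}.
\]
Substitution gives $x\,dp-p\,dx=0$. For large $s$ the rays lie in the Lagrangian plane where $x_w=tp_w$ and $p_u=tCx_u$ for $u\ne w$. So with one more ray they form a smooth Legendrian disk $B_t$. We have $B_0=B$. Every $B_t$ has $p_w>0$ and agrees with $B$ for $s\le1$, so these disks are cells.

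For $t>0$ the disk lies in $J^1\Sph$, over the hemisphere $x_w\ge0$. If $\rho$ is the distance from the pole and $\eta=\sigma\,d\rho$, then
\[
\cot\rho=tg'(s),\qquad\sigma=\big(t^2g'\,(sg'-2g)-s\big)\sin^2\rho .
\]
Fix $t$ so small that $\sigma<0$ for all $s$. Then $\rho=\pi/2$ for $s\le1$, after which $\rho$ decreases to $0$, and at the end $\sigma=(tC-1/t)\sin\rho\cos\rho$. So $B_t$ is a bump, in normal coordinates and hence in stereographic coordinates. Its part with $s\le1$ consists of inward conormals to the hemisphere. On the rest, $\zeta=\int\sigma\,d\rho>0$.

{\em Shrinking the bump.} Move it by the lifts to $J^1\Sph$ of a path of M\"obius transformations which preserve the hemisphere and bring the pole to $y$. Then shrink it by dilations in the transported stereographic chart. At every stage, its part with $\zeta=0$ consists of inward conormals to a round cap. This cap lies in the hemisphere, and has $y$ in its interior.

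Write the cap as $\{x\cdot o\ge\gamma\}$, with $o\in\Sph$ and $\gamma\ge0$. An inward conormal at $x$ is a positive multiple of $o-\gamma x$, and
\[
(o-\gamma x)\cdot y>\gamma-\gamma=0 .
\]
On $K$, however, $\zeta=0$ and $p\cdot y\le0$, because $p_w=0$ and all $p_u\ge0$. So the moving disk never meets $K$. It approaches $K$ only along the zero section, where it lies in the ribbon, so it remains a cell. We end with a small bump centered at $y$, and apply Lemma \ref{bump}.
\end{proof}

\subsection{The induction}\label{ind}

Let $K_j$ be the link of $L(0)\cup\dots\cup L(j)$. It is a subcomplex of the join, so it has a ribbon $R_j\subset\{\im\sum z_u^4=0\}$ by Lemma \ref{quartic}.

For each non-root vertex $w$, let $y_w$ be the barycenter whose coordinate $z_u$ lies on leg $a$ for $u=w$, on leg $b$ for $u\preceq\hat w$, and on leg $c$ otherwise. These points are distinct, and $y_w\in L(\hat w)$. So $y_w$ is a mark of $R_j$ whenever $\hat w\le j$.

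\begin{proposition}\label{induction}
For each $j$, and for some choice of plumbing points, there is a deformation from $(\CC^n,R_j)$ to $(X_j,\Pi_j)$. It carries the marks $y_v$ with $\hat v\le j<v$, along disjoint paths, to flat points of the respective spheres $S_{\hat v}$.
\end{proposition}
\begin{proof}
The ribbons $R_0$ and $\Pi_0$ are thickenings of the cells $\Sph$ and $S_0$. So the case $j=0$ follows from Proposition \ref{stab} and Lemma \ref{cell}.

Let $j=w\ge1$. In each coordinate $u\preceq\hat w$, rotate the legs $a,b,c$ from the angles $0,\pi/2,\pi$ to the angles $\pi/2,\pi,2\pi$. The conditions on $\psi_u$ are affine, so we can follow the legs by a family which starts and ends at $\frac14\sin4\theta$. The tripods are standard again, but $L(\hat w)$ has become $\RR^n$. Now straighten. By Lemmas \ref{quartic} and \ref{straight}, we have deformed $R_{w-1}$ and $R_w$, with their marks, to straight ribbons $R'_{w-1}$ and $R'_w$.

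In the new position $\Sph\subset K_{w-1}\subset\{p_w=0\}$ and $K_w=K_{w-1}\cup B$. The mark $y_w$ has become the point $y$ of Proposition \ref{shrink}. We therefore have a chain of deformations of pairs with cells:
\begin{align*}
(\CC^n,R'_{w-1};\ B)
&\ \sim\ (\CC^n,R'_{w-1};\ \text{saucer}) &&\text{by Proposition \ref{shrink}},\\
&\ \sim\ (X_{w-1},\Pi_{w-1};\ \text{saucer}) &&\text{by induction},\\
&\ \sim\ (X_w,\Pi_{w-1};\ S_w\setminus\text{point}) &&\text{by Proposition \ref{stab}}.
\end{align*}
In the middle step we return to $R_{w-1}$ and follow the inductive deformation, carrying a small saucer at the mark $y_w$. We plumb $S_w$ at the flat point where this mark arrives. The ribbons $R'_w$ and $\Pi_w$ thicken the cells at the two ends of the chain, so Lemma \ref{cell} gives the required deformation.

It remains to follow the marks $y_v$ with $v>w$. If $\hat v<w$, then $y_v$ has $x_w<0$, so the cell stays away from it in the first step. In the other two steps the cell approaches the skeleton only near the mark $y_w$. If $\hat v=w$, then $y_v\in B$. The cells are disks, so we can lead these marks along disjoint paths in them to flat points of $S_w$. Lemma \ref{cell} carries marks of both kinds.
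\end{proof}

The relative skeleton of $(\CC^n,R_k)$ is the cone on $K_k$, which is $L_{\vec T}$. So Proposition \ref{induction} for $j=k$ is Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{abouzaid-seidel} M.~Abouzaid and P.~Seidel, \emph{Altering symplectic manifolds by homologous recombination}, arXiv:1007.3281.

\bibitem{agen} D.~\'Alvarez-Gavela, Y.~Eliashberg, and D.~Nadler, \emph{Arboreal models and their stability}, arXiv:2101.04272.

\bibitem{bgp} I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem{casals-murphy} R.~Casals and E.~Murphy, \emph{Legendrian fronts for affine varieties}, Duke Math. J. \textbf{168} (2019), 225--323.

\bibitem{ce} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications, vol.~59, 2012.

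\bibitem{conley} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics, vol.~38, 1978.

\bibitem{eliashberg} Y.~Eliashberg, \emph{Weinstein manifolds revisited}, arXiv:1707.03442.

\bibitem{giroux-pardon} E.~Giroux and J.~Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. \textbf{21} (2017), 963--997.

\bibitem{milnor} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{nadler} D.~Nadler, \emph{Arboreal singularities}, Geom. Topol. \textbf{21} (2017), 1231--1274.

\bibitem{pham} F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965), 333--367.

\bibitem{shende} V.~Shende, \emph{Arboreal singularities from Lefschetz fibrations}, arXiv:1809.10359.

\bibitem{starkston} L.~Starkston, \emph{Arboreal singularities in Weinstein skeleta}, arXiv:1707.03446.

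\bibitem{wilson} F.~W. Wilson, Jr., \emph{Smoothing derivatives of functions and applications}, Trans. Amer. Math. Soc. \textbf{139} (1969), 413--428.

\end{thebibliography}

\end{document}
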